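# On the Parallel Complexity of Orbit Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kannan and Lipton showed that solvability of $A^nx=y$, for a rational matrix $A$ and rational vectors $x,y$, can be decided in polynomial time. Arvind and Vijayaraghavan located this problem between $\mathsf{C_=L}$ and the $\mathsf{GapL}$ hierarchy, leaving its exact complexity open. We show that it is equivalent to computing an integer determinant: it is complete for $\mathsf{L}^{\#\mathsf{L}}$ under logspace Turing reductions. For diagonalisable matrices it is $\mathsf{C_=L}$-complete. We also classify the problem for any fixed number of commuting matrices. In particular, solvability of $A^mB^n=C$ is in $\mathsf{NC}$ if and only if solvability of $au+bv=c$ in natural numbers is.

## 1. Introduction

The basic reachability question for a linear dynamical system is Harrison's *Orbit Problem* [Har69]:

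> Given $A\in\mathbb{Q}^{d\times d}$ and $x,y\in\mathbb{Q}^d$, is $A^nx=y$ for some $n\in\mathbb{N}=\{0,1,2,\dots\}$?

Kannan and Lipton [KL86] solved it in polynomial time. Many polynomial-time problems of linear algebra have since been classified exactly by logspace counting classes, which satisfy

$$\mathsf{C_=L}\subseteq\mathsf{PL}\subseteq\mathsf{L}^{\#\mathsf{L}}\subseteq\mathsf{GapLH}\subseteq\mathsf{NC}^2 .$$

The first three classes correspond to testing an integer determinant for zero, finding its sign, and computing its value. The hierarchy $\mathsf{GapLH}$ allows any constant number of nested determinant computations.

Arvind and Vijayaraghavan [AV11] proved that the Orbit Problem lies in $\mathsf{GapLH}$ and is hard for $\mathsf{C_=L}$. The gap between these bounds was left open, and we know of no later improvement to either.

We close the gap by improving both bounds: the Orbit Problem is complete for $\mathsf{L}^{\#\mathsf{L}}$ under logspace Turing reductions. The earlier lower bound turns out to be exact when $A$ is diagonalisable.

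A small example shows where the additional hardness comes from. For $q\geq1$, let

$$A=\begin{pmatrix}0&0&0&0\\ \alpha&0&0&0\\ 0&\beta&1&-1\\ 0&0&0&1\end{pmatrix},\qquad x=\begin{pmatrix}1\\0\\2q\\q\end{pmatrix},\qquad y=\begin{pmatrix}0\\0\\0\\q\end{pmatrix}.$$

For $n\geq2$ we have $A^nx=(0,0,\alpha\beta-(n-2)q,q)^\top$. The nilpotent part of $A$ computes $\alpha\beta$ and then vanishes, while the unipotent part counts down. Thus $y$ is reached exactly when $\alpha\beta$ is a non-negative multiple of $q$. With a larger nilpotent part, any determinant can take the place of $\alpha\beta$.

Our upper bound applies to a more general problem, which we call $\mathrm{Orbit}_k$ for fixed $k\geq 1$:

> Given commuting $A_1,\dots,A_k\in\mathbb{Q}^{d\times d}$ and $x,y\in\mathbb{Q}^d$, is $A_1^{n_1}\cdots A_k^{n_k}x=y$ for some $n\in\mathbb{N}^k$?

We show that one round of determinant computations turns this equation into polynomially many systems of linear equations and congruences. This also classifies the *A B C Problem* of Cai, Lipton and Zalcstein [CLZ00] over $\mathbb{Q}$, which asks whether $A^mB^n=C$ for some $m,n\in\mathbb{N}$. Its only obstacle to parallelisation is a single linear Diophantine equation in two unknowns.

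### 1.1 Related Work

The algorithm of [KL86] rests on a dichotomy. An eigenvalue that is neither zero nor a root of unity bounds the exponent polynomially, whereas roots of unity yield congruences and linear equations. Chonev, Ouaknine and Worrell [COW16] extend this analysis to one-dimensional target spaces, using a theorem of Blanksby and Montgomery [BM71] to bound $n$ in a general equation $\alpha^n=\beta$. We use the same dichotomy and the same theorem. The use of cyclotomic polynomials to avoid general factorisation comes from [AV11].

The A B C Problem for commuting matrices was solved in polynomial time in [CLZ00]. Babai, Beals, Cai, Ivanyos and Luks [BBCIL96] extended this to any fixed number of commuting matrices. As they do, we treat semisimple and unipotent parts separately.

Height bounds are a classical source of short multiplicative relations [LP83]. We combine them with the loop-removal argument familiar from Parikh's theorem [Par66]. Our lower bound for diagonalisable matrices uses Bennett's device of computing, copying and uncomputing [Ben73].

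## 2. Paper outline

For a single matrix we prove the following.

**Theorem 2.1.** *The Orbit Problem is complete for $\mathsf{L}^{\#\mathsf{L}}$ under logspace Turing reductions. Under logspace many-one reductions it is hard for $\mathsf{PL}$, and for $\mathsf{Mod}_p\mathsf{L}$ for every prime $p$.*

**Theorem 2.2.** *Under the promise that $A$ is diagonalisable over $\mathbb{C}$, the Orbit Problem is complete for $\mathsf{C_=L}$ under logspace many-one reductions.*

We do not claim many-one completeness in Theorem 2.1.

By a *linear system* we mean a finite set of linear equations and linear congruences with integer coefficients. The coefficients are written in binary and the moduli in unary. Let $\mathrm{Lin}_k$ be the problem of deciding whether a linear system in at most $k$ unknowns has a solution over $\mathbb{N}$. Let $\mathrm{Eq}$ be the special case of one equation $au+bv=c$.

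**Theorem 2.3.** *For each fixed $k$, an oracle for $\mathrm{Orbit}_k$ is equivalent, under logspace Turing reductions, to oracles for the determinant and for $\mathrm{Lin}_k$ together. For $k=2$, one may replace $\mathrm{Lin}_2$ by $\mathrm{Eq}$. The A B C Problem for rational matrices, commuting or not, is in $\mathsf{NC}$ if and only if $\mathrm{Eq}$ is.*

The problem $\mathrm{Eq}$ includes coprimality testing, through $au-bv=1$. Whether coprimality is in $\mathsf{NC}$ is a long-standing question [GHR95], which we do not resolve.

The upper bounds in Theorems 2.1 and 2.3 follow from one structural result. Fix $k$, and consider an instance of $\mathrm{Orbit}_k$ of bit length $s$. Implied constants may depend on $k$. Write $A^n=A_1^{n_1}\cdots A_k^{n_k}$, and let

$$W=\{n\in\mathbb{N}^k:A^nx=y\}$$

be the set of *witnesses*. The *table of radius $R$* lists the vectors $A^nx$ and $A^ny$ for all $n\in\{0,\dots,R\}^k$.

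A *frame* is a tuple $(r;c_1,\dots,c_l)$ of vectors in $\mathbb{N}^k$ with $0\leq l\leq k$. Its *points* are the vectors $r+\sum_i q_ic_i$ with $q\in\mathbb{N}^l$.

**Theorem 2.4.** *There are a bound $R=s^{O(1)}$ and a logspace algorithm with the following property. Given an instance and its table of radius $R$, the algorithm outputs a list of frames, each with a linear system $\Sigma$ in $l$ unknowns, such that $W$ is the union of the sets*

$$\Big\{r+\sum_{i=1}^l q_ic_i\;:\;q\in\mathbb{N}^l\text{ satisfies }\Sigma\Big\}.$$

Section 3 proves this in two steps. First we cover $W$ by frames with small entries, along which only roots of unity occur as eigenvalues. Algebraic numbers appear only in this existence proof, since the algorithm simply tries every small frame. Then we describe the witnesses in each frame by a linear system.

Sections 4, 5 and 6 prove Theorems 2.1, 2.2 and 2.3 respectively. The Appendix states the standard facts that we use.

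## 3. Reduction

### 3.1 Covering the witnesses

Let $\Phi_j$ be the $j$-th cyclotomic polynomial, and put

$$D=2d^2,\qquad Q=\Phi_1\Phi_2\cdots\Phi_D .$$

Since $\varphi(j)\geq\sqrt{j/2}$, every root of unity of degree at most $d$ is a root of $Q$. Call a frame *admissible* if

$$Q(A^{c_i})^d\,A^rx=0\qquad(i=1,\dots,l).\tag{1}$$

**Lemma 3.1.** *There is a bound $N=s^{O(1)}$ such that every witness is a point of an admissible frame whose entries are at most $N$.*

*Proof.* Let $n\in W$, and let $I=\{i:n_i\geq d\}$. If $I$ is empty, take $r=n$ and $l=0$. Otherwise define $n^0_i=\min(n_i,d)$, $n'=n-n^0$ and $x'=A^{n^0}x$. Then $A^{n'}x'=y$, and $n'$ belongs to $\mathbb{N}^I$, which we regard as a subset of $\mathbb{N}^k$.

Let $U\subseteq\mathbb{Q}^d$ be the span of the vectors $A^ex'$ with $e\in\mathbb{N}^I$. For $i\in I$, the space $U$ lies in the image of $A_i^d$, so $A_i$ is invertible on $U$. Decompose

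$$U\otimes\mathbb{C}=\bigoplus_{\chi}U_\chi$$

into non-zero joint generalised eigenspaces of these matrices. Each $\chi=(\chi_i)_{i\in I}$ is a tuple of non-zero algebraic numbers. Since $x'$ generates $U$, it has a non-zero component in every $U_\chi$. We write $\chi^e=\prod_i\chi_i^{e_i}$.

*Step 1: the numbers $\chi^{n'}$ have small height.* Fix $\chi$. Apply to $x'$ the operators $(A_i-\lambda)^d$, for each $i\in I$ and each eigenvalue $\lambda\neq\chi_i$ of $A_i$. Their product is invertible on $U_\chi$ and annihilates the other summands, so the result is a non-zero vector of $U_\chi$.

Next apply operators $A_i-\chi_i$, with $i\in I$, for as long as some choice keeps the vector non-zero. These operators commute and are nilpotent on $U_\chi$, so this stops after fewer than $d$ steps.

We obtain a product $P$ of at most $kd^2+d$ factors $A_i-\lambda$ such that $v=Px'$ is non-zero and $A_iv=\chi_iv$ for all $i\in I$. Hence

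$$Py=A^{n'}Px'=\chi^{n'}Px'.$$

Thus $\chi^{n'}$ is the quotient of a coordinate of $Py$ by a coordinate of $Px'$. The height inequalities of Section A.3 give a bound $H=s^{O(1)}$, depending only on $s$ and $k$, such that

$$h(\chi^{n'})\leq H\qquad\text{and}\qquad h(\chi_i)\leq H\quad(i\in I).\tag{2}$$

*Step 2: there are few classes of small height.* Work in a number field containing all the $\chi_i$. With the notation of Section A.3, define a seminorm on $\mathbb{R}^I$ by

$$\|e\|=\max_\chi\;\frac12\sum_\nu w_\nu\Big|\sum_{i\in I}e_i\log|\chi_i|_\nu\Big| ,$$

where an empty maximum is $0$. For integral $e$ we have $\|e\|=\max_\chi h(\chi^e)$.

Let $\Lambda$ be the group of all $e\in\mathbb{Z}^I$ for which every $\chi^e$ is a root of unity. For any $e\in\mathbb{Z}^I$, the number $\chi^e$ is an eigenvalue of a rational operator on $U$, so it has degree at most $d$. By (5) in Section A.3,

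$$\|e\|\geq\eta:=\frac1{61d^4}\qquad\text{for all }e\in\mathbb{Z}^I\setminus\Lambda .$$

Points in distinct cosets of $\Lambda$ are therefore at distance at least $\eta$. Pass to the quotient of $\mathbb{R}^I$ by the kernel of the seminorm, and compare the volumes of disjoint open balls of radius $\eta/2$. This shows that the integer points with $\|e\|\leq(k+1)H$ occupy at most

$$T=\big\lceil 1+2(k+1)H/\eta\big\rceil^k=s^{O(1)}$$

cosets of $\Lambda$.

*Step 3: removing loops.* Walk from $0$ to $n'$ in unit coordinate steps by following $\lfloor\tau n'\rfloor$ as $\tau$ increases from $0$ to $1$. Make simultaneous jumps one at a time. Every point visited differs from some $\tau n'$ by at most $1$ in each coordinate. By (2), it has seminorm at most $(k+1)H$. So the walk visits at most $T$ cosets of $\Lambda$.

If the walk has at least $T$ steps, two of its first $T+1$ points lie in the same coset. Delete the steps between them. The deleted steps sum to a vector $c\in\Lambda\cap\mathbb{N}^I$ with entries at most $T$, and the shortened walk visits no new coset. Repeating this, we write $n'$ as $r'$ plus a sum of such vectors $c$, where $r'\in\mathbb{N}^I$ has entries less than $T$.

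By Carathéodory's theorem for cones, there are $l\leq k$ of these vectors such that $n'-r'=\sum_{i=1}^l\theta_ic_i$ with real $\theta_i\geq0$. Put $q_i=\lfloor\theta_i\rfloor$ and

$$r''=n'-r'-\sum_iq_ic_i=\sum_i(\theta_i-q_i)c_i .$$

Then $r''\in\mathbb{N}^I$, and its entries are at most $kT$. With $r=n^0+r'+r''$ we have $n=r+\sum_iq_ic_i$. All entries of this frame are at most $N=d+(k+1)T$.

Finally, $A^rx=A^{r'+r''}x'$ lies in $U$. Since $c_i\in\Lambda$, the characteristic polynomial of $A^{c_i}$ on $U$ is a product of cyclotomic polynomials of total degree at most $d$. It therefore divides $Q^d$, which gives (1). ∎

### 3.2 Unipotent equations

For commuting operators $L_1,\dots,L_l$, write $u\cdot L=\sum_iu_iL_i$. For $a\in\mathbb{N}^l$, write $L^a=\prod_iL_i^{a_i}$ and $|a|=\sum_ia_i$. From now on $e_i$ denotes a standard unit vector.

**Lemma 3.2.** *Let $L_1,\dots,L_l$, with $l\leq k$, be commuting nilpotent operators on a subspace of $\mathbb{Q}^d$ containing $z$ and $z'$. Given the vectors $L^az$ and $L^az'$ for $|a|<d$, one can compute in logspace a system of linear equations defining*

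$$\{u\in\mathbb{Q}^l:\exp(u\cdot L)z=z'\}.$$

*Proof.* Note that $L^a=0$ whenever $|a|\geq d$. We use induction on $l$.

*Case I.* All $L_iz$ are zero; this includes $l=0$. The set is $\mathbb{Q}^l$ if $z=z'$, and is empty otherwise.

*Case II.* Some $L_iz$ is non-zero. Choose $a$ with $L^az\neq0$ and $|a|$ maximal, and write $a=b+e_i$ with $b\in\mathbb{N}^l$. Apply $L^b$ to the equation $\exp(u\cdot L)z=z'$. By maximality, all non-linear terms vanish, leaving

$$L^bz+\sum_ju_jL^{b+e_j}z=L^bz'.$$

Take a coordinate in which $L^az$ is non-zero. It gives a necessary condition

$$u_i=\alpha+\sum_{j\neq i}\beta_ju_j\tag{3}$$

with rational coefficients. Subject to (3), the original equation is equivalent to

$$\exp\Big(\sum_{j\neq i}u_j(L_j+\beta_jL_i)\Big)\,\exp(\alpha L_i)z=z'.$$

This equation has the same form, with the $l-1$ operators $L_j+\beta_jL_i$ and starting vector $\exp(\alpha L_i)z$. The vectors required for it are linear combinations of those we were given. Their coefficients come from expanding polynomials in at most $k$ variables, which takes logspace (Section A.2).

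We output (3) together with the equations found recursively. The recursion has depth at most $k$, so the whole computation takes logspace. ∎

### 3.3 The linear system of a frame

**Lemma 3.3.** *Let $(r;c_1,\dots,c_l)$ be an admissible frame with entries at most $N$. From a table of radius $s^{O(1)}$ one can compute in logspace a linear system $\Sigma$ such that, for $q\in\mathbb{N}^l$, we have $r+\sum_iq_ic_i\in W$ if and only if $q$ satisfies $\Sigma$.*

*Proof.* If $l=0$, compare $A^rx$ with $y$. Otherwise put $B_i=A^{c_i}$ and $z=A^rx$, so that the equation is $B^qz=y$.

The subspace $K=\bigcap_i\ker Q(B_i)^d$ is invariant under the $B_i$ and contains $z$. If $y\notin K$, output an inconsistent system. Assume from now on that $y\in K$.

The cyclotomic polynomials are pairwise coprime, so

$$K=\bigoplus_{j\in\{1,\dots,D\}^l}K_j,\qquad K_j=\bigcap_i\ker\Phi_{j_i}(B_i)^d .$$

The operator $G_j=\prod_i(Q/\Phi_{j_i})(B_i)^d$ is invertible on $K_j$ and zero on the other summands. Put $z_j=G_jz$ and $y_j=G_jy$, both of which lie in $K_j$. Then $B^qz=y$ holds if and only if

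$$B^qz_j=y_j\tag{4}$$

holds for every $j$. There are polynomially many $j$, so it suffices to express each equation (4) by a linear system.

Fix $j$ and let $\mu=j_1\cdots j_l\leq D^k$. On $K_j$, each $B_i^\mu-1$ is nilpotent. Define operators on $K_j$ by

$$L_i=\frac1\mu\sum_{a=1}^{d}\frac{(-1)^{a+1}}{a}(B_i^\mu-1)^a,\qquad S_i=B_i\exp(-L_i).$$

These operators all commute. Each $L_i$ is nilpotent and satisfies $\exp(\mu L_i)=B_i^\mu$. Hence $S_i^\mu=1$ and $B^q=S^q\exp(q\cdot L)$.

We now let the exponents of the two factors vary independently. Put

$$Z=\{(\rho,u)\in\mathbb{Z}^l\times\mathbb{Q}^l:S^\rho\exp(u\cdot L)z_j=y_j\}.$$

Equation (4) says that $(q,q)\in Z$.

We claim that $Z$ is a Cartesian product. It is either empty or a coset of the stabiliser of $z_j$ in $\mathbb{Z}^l\times\mathbb{Q}^l$. Suppose that $S^\rho\exp(u\cdot L)$ fixes $z_j$. Then so does its $\mu$-th power $\exp(\mu u\cdot L)$. For nilpotent $X$, the operator $\exp(X)-1$ is an invertible operator times $X$, so $(u\cdot L)z_j=0$. Thus $\exp(u\cdot L)$ and $S^\rho$ each fix $z_j$.

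The stabiliser is therefore the product of a subgroup of $\mathbb{Z}^l$ containing $\mu\mathbb{Z}^l$ and a subspace of $\mathbb{Q}^l$. Consequently, if $Z$ is non-empty then $Z=Z_1\times Z_2$, where $Z_1$ is a coset of that subgroup and $Z_2$ is an affine subspace. In this case (4) is equivalent to $q\in Z_1\cap Z_2$.

For each $\rho\in\{0,\dots,\mu-1\}^l$, apply Lemma 3.2 to $S^\rho z_j$ and $y_j$. Test each resulting system for consistency, which needs only minors of order at most $k+1$. If none is consistent, then $Z$ is empty. Otherwise any consistent system defines $Z_2$, and the values of $\rho$ with a consistent system form $Z_1$ modulo $\mu$.

By duality for finite abelian groups, a coset in $(\mathbb{Z}/\mu\mathbb{Z})^l$ is defined by the linear congruences modulo $\mu$ that hold on it. We find these by trying all $\mu^{l+1}$ candidates. Together with the equations for $Z_2$, with denominators cleared, they express (4).

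It remains to check that the table supplies all the vectors used. The test $y\in K$ and the calls to Lemma 3.2 need only

$$Q(B_i)^dy,\qquad L^aS^\rho z_j,\qquad L^ay_j\qquad(|a|<d).$$

Truncate each exponential series at degree $d$. Each of these vectors then has the form $F(A_1,\dots,A_k)x$ or $F(A_1,\dots,A_k)y$, where $F$ has degree $s^{O(1)}$. The polynomial $F$ is built from monomials and cyclotomic polynomials by a constant number of rounds of iterated sums and products. By Section A.2 its coefficients are computable in logspace, and so is the corresponding linear combination of table entries. ∎

*Proof of Theorem 2.4.* There are $s^{O(1)}$ frames with entries at most $N$. Test each for admissibility by evaluating (1) from the table, and apply Lemma 3.3 to those that pass. Every vector described by the output is a witness by Lemma 3.3. Every witness is described by Lemma 3.1. ∎

## 4. One matrix

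For the upper bound it remains to solve the linear systems.

**Lemma 4.1.** *Consider linear systems in $l\leq k$ unknowns whose equations have a coefficient matrix of rank $0$ or $l$. Their solvability over $\mathbb{N}$ is decidable in logspace. In particular, $\mathrm{Lin}_1\in\mathsf{L}$.*

*Proof.* Minors of bounded order determine the rank and whether the equations are consistent. Assume that they are consistent.

*Case I.* The rank is $l$. Cramer's rule gives the only candidate. Check that it lies in $\mathbb{N}^l$ and satisfies the congruences.

*Case II.* The rank is $0$, so only the congruences matter. Split them into congruences with prime-power moduli, and let $\Sigma_p$ consist of those belonging to the prime $p$. By the Chinese Remainder Theorem, the system is solvable if and only if every $\Sigma_p$ is. The moduli are given in unary, so each $\Sigma_p$ can be tested by exhaustive search. ∎

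The lower bound generalises the example in the Introduction.

**Lemma 4.2.** *Let $f\in\mathsf{GapL}$. Given a string $w$ and binary integers $q\geq1$ and $c$, one can construct in logspace an instance of the Orbit Problem that is positive if and only if $f(w)-c\in q\mathbb{N}$.*

*Proof.* As in Section A.1, write $f(w)=\sum_{i\geq0}e_m^\top M^ie_1$, where $M$ is a strictly lower triangular $m\times m$ matrix. Let $J$ be the shift with $Je_i=e_{i+1}$ for $i<m$ and $Je_m=0$. Define a linear map on $\mathbb{Q}^m\times\mathbb{Q}^m\times\mathbb{Q}\times\mathbb{Q}$ by

$$A(v,v',a,b)=(Mv,\;Jv',\;a+e_m^\top v-b,\;b),$$

and put

$$x=(e_1,e_1,qm-c,q),\qquad y=(0,0,0,q).$$

For $n<m$, the second component of $A^nx$ is non-zero, so $n$ is not a witness. For $n\geq m$,

$$A^nx=\big(0,\;0,\;f(w)-c-q(n-m),\;q\big).$$

A witness therefore exists exactly when $f(w)-c\in q\mathbb{N}$. ∎

*Proof of Theorem 2.1.* After denominators are cleared, the table of Theorem 2.4 consists of entries of products of polynomially many integer matrices. These are values of a $\mathsf{GapL}$ function, so one round of oracle queries supplies the table. Theorem 2.4 and Lemma 4.1 then decide in logspace whether $W$ is empty. Hence the problem is in $\mathsf{L}^{\#\mathsf{L}}$.

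Lemma 4.2 with $q=1$ and $c=0$ tests whether $f(w)\geq0$. This gives many-one hardness for $\mathsf{PL}$.

Now let $0\leq\rho<q$, and take $c=\rho-q(2^m+1)$. Since $|f(w)|\leq2^m$, we have $f(w)-c>0$. The instance is therefore positive exactly when $f(w)\equiv\rho\pmod q$. Taking $q=p$ and $\rho=0$ gives many-one hardness for $\mathsf{Mod}_p\mathsf{L}$.

Finally, make this query for each $q$ among the first $m+2$ primes and each residue $\rho$. The product of these primes exceeds $2^{m+1}+1$, so the answers determine $f(w)$. Chinese remaindering recovers it in logspace. Thus every $\mathsf{GapL}$ function is computable in logspace with an oracle for the Orbit Problem. ∎

## 5. One diagonalisable matrix

The counter in Lemma 4.2 uses a non-trivial Jordan block. Without such blocks, zero tests suffice. Theorem 2.2 is the combination of the next two lemmas.

**Lemma 5.1.** *Some language in $\mathsf{C_=L}$ agrees with the Orbit Problem on all instances in which $A$ is diagonalisable.*

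*Proof.* Put $z=Ax$ and $F_j=(Q/\Phi_j)(A)$ for $1\leq j\leq D$. We claim that the instance is positive if and only if at least one of the following holds:

1. $A^nx=y$ for some $n\leq N$.
2. $Q(A)z=0$, and for all $i,j\leq D$ there is $n<ij$ with $F_i(A^nz-y)=F_j(A^nz-y)=0$.

Suppose first that $Q(A)z=0$. Then $A^j$ fixes $F_jz$. So the set

$$W_j=\{n\in\mathbb{N}:A^nF_jz=F_jy\}$$

is empty or a residue class modulo a divisor of $j$. The polynomials $Q/\Phi_j$ have no common factor, so $\bigcap_jW_j=\{n:A^nz=y\}$.

Finitely many residue classes have a common element if and only if every two of them do. Moreover, $W_i\cap W_j$ has period $ij$. Hence, when $Q(A)z=0$, condition 2 is equivalent to the existence of a witness $n\geq1$. In particular, either condition implies that the instance is positive.

Conversely, suppose that there is a witness $n>N$. Lemma 3.1 gives $Q(A^c)^dA^rx=0$ for some $r\geq0$ and $c\geq1$. So every eigenvalue at which $x$ has a non-zero component is zero or a root of unity, necessarily of degree at most $d$. As $A$ is diagonalisable, $Q(A)Ax=0$. By the previous paragraph, condition 2 holds. This proves the claim.

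After denominators are cleared, each coordinate of each equation in the two conditions asserts that a $\mathsf{GapL}$ function vanishes. These assertions are combined by a bounded number of layers of polynomial-size conjunctions and disjunctions. The resulting predicate is in $\mathsf{C_=L}$ by Section A.1. ∎

**Lemma 5.2.** *Let $f\in\mathsf{GapL}$. Given $w$, one can construct in logspace an instance with a diagonalisable matrix that is positive if and only if $f(w)=0$.*

*Proof.* Take $M$ as in Section A.1, and add a zero row and column with index $0$. Let $M_i=Me_ie_i^\top$. Then $M_iM_j=0$ for $i\leq j$, so

$$(1-M)^{-1}=(1+M_m)\cdots(1+M_1).$$

Put $g^\top=e_m^\top(1-M)^{-1}$, so that $g^\top e_0=0$ and $g^\top e_1=f(w)$. With $\Delta=\mathrm{diag}(3,2,\dots,2)$, consider

$$P=\Delta\,(1-M)\,(1+e_0e_m^\top)\,(1+M_m)\cdots(1+M_1)=\Delta(1+e_0g^\top).$$

This expresses $P$ as a product $P_\ell\cdots P_1$ of $\ell=m+3$ invertible matrices, each computable in logspace. The matrix $P-2=e_0(e_0+3g)^\top$ is idempotent, so $(P-2)(P-3)=0$.

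Take $\ell$ copies of $\mathbb{Q}^{m+1}$, indexed modulo $\ell$, and let $A$ map copy $i-1$ to copy $i$ by $P_i$. Then $A^\ell$ is block diagonal, and its blocks are conjugate to $P$. Hence the squarefree polynomial $(t^\ell-2)(t^\ell-3)$ annihilates $A$, so $A$ is diagonalisable.

Let $x=e_1$ and $y=2e_1$, both in copy $0$. A witness must have the form $n=\ell q$ with $P^qe_1=2e_1$. Coordinate $1$ of $P^qe_1$ is $2^q$, which forces $q=1$. Since $Pe_1=2e_1+3f(w)e_0$, the instance is positive exactly when $f(w)=0$. ∎

## 6. Two or more matrices

**Lemma 6.1.** *$\mathrm{Lin}_2$ reduces to $\mathrm{Eq}$ in logspace.*

*Proof.* By Lemma 4.1 we may assume that there are two unknowns, and that the equations are consistent and of rank one. They are then equivalent to a single equation $aq_1+bq_2=c$ with $(a,b)\neq(0,0)$.

Form the systems $\Sigma_p$ as in Lemma 4.1. For each prime $p$ that occurs, find the largest power of $p$ dividing both $a$ and $b$. Reject if it does not divide $c$. Otherwise divide the equation by the product of these powers. Now none of these primes divides both $a$ and $b$.

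Let $p^t$ be the largest modulus in $\Sigma_p$. If $p\nmid a$, the equation implies

$$q_1\equiv a^{-1}(c-bq_2)\pmod{p^t}.$$

Substituting this turns $\Sigma_p$ into congruences in $q_2$ alone, without changing the solutions of the whole system. These congruences are either inconsistent, in which case we reject, or define one residue class modulo a power of $p$. Exhaustive search decides which and finds the class. If $p\mid a$, then $p\nmid b$, and we obtain a condition on $q_1$ in the same way.

Chinese remaindering combines these conditions into $q_i\equiv r_i\pmod{\mu_i}$ with $0\leq r_i<\mu_i$, for $i=1,2$. The system is therefore solvable if and only if

$$a\mu_1u+b\mu_2v=c-ar_1-br_2$$

has a solution $u,v\in\mathbb{N}$. ∎

*Proof of Theorem 2.3.* As in Section 4, determinant queries supply the table. Theorem 2.4 then reduces $\mathrm{Orbit}_k$ to a disjunction of instances of $\mathrm{Lin}_k$.

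Conversely, the determinant reduces to $\mathrm{Orbit}_k$ by the proof of Theorem 2.1, with $A_2=\dots=A_k=1$. To reduce $\mathrm{Lin}_k$, take a direct sum with one block for each constraint:

- For an equation $\sum_ia_in_i=b$, let $A_i$ act as $\left(\begin{smallmatrix}1&a_i\\0&1\end{smallmatrix}\right)$, with starting vector $(0,1)^\top$ and target $(b,1)^\top$.
- For a congruence $\sum_ia_in_i\equiv b\pmod\mu$, index the coordinates of $\mathbb{Q}^\mu$ modulo $\mu$. Let $A_i$ shift them cyclically by $a_i$, with starting vector $e_0$ and target $e_b$.

The matrices commute, and the witnesses are exactly the solutions of the system. This proves the first assertion. The second follows from Lemma 6.1.

For the third, let $A,B,C$ be square rational matrices of the same size. The maps $X\mapsto AX$ and $X\mapsto XB$ commute whether or not $A$ and $B$ do. So $A^mB^n=C$ is an instance of $\mathrm{Orbit}_2$, with the identity matrix as starting vector and $C$ as target. The determinant is in $\mathsf{NC}$, and $\mathsf{NC}$ is closed under logspace Turing reductions. Hence the A B C Problem is in $\mathsf{NC}$ if $\mathrm{Eq}$ is.

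In the other direction, $au+bv=c$ is equivalent to

$$\begin{pmatrix}1&a\\0&1\end{pmatrix}^u\begin{pmatrix}1&b\\0&1\end{pmatrix}^v=\begin{pmatrix}1&c\\0&1\end{pmatrix},$$

and these matrices commute. ∎

## A. Mathematical techniques

### A.1 Logspace counting classes

For the following facts, see [AO96, MV97].

A $\mathsf{GapL}$ function is the number of accepting runs minus the number of rejecting runs of a nondeterministic logspace, polynomial-time machine. The integer determinant is complete for this class. The class contains all logspace-computable integer functions and the entries of iterated products of integer matrices. It is closed under uniform sums and products of polynomially many terms.

For $f\in\mathsf{GapL}$ and an input $w$, one can compute in logspace a strictly lower triangular matrix $M\in\{0,\pm1\}^{m\times m}$, with $m\geq2$, such that

$$f(w)=\sum_{i\geq0}e_m^\top M^ie_1=e_m^\top(1-M)^{-1}e_1 .$$

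Indeed, take the graph of time-stamped configurations, and join accepting and rejecting configurations to a new last vertex with weights $1$ and $-1$. Counting increasing paths gives $|f(w)|\leq2^m$.

The classes $\mathsf{C_=L}$, $\mathsf{PL}$ and $\mathsf{Mod}_p\mathsf{L}$ consist of the languages defined by $f(w)=0$, by $f(w)\geq0$, and by $f(w)\not\equiv0\pmod p$, respectively, for $f\in\mathsf{GapL}$. For prime $p$, replacing $f$ by $1-f^{p-1}$ turns the last condition into divisibility by $p$.

Sums of squares and products show that $\mathsf{C_=L}$ is closed under uniform polynomial-size conjunctions and disjunctions. The class $\mathsf{L}^{\#\mathsf{L}}$ consists of the languages decidable in logspace with oracle access to a $\mathsf{GapL}$ function.

### A.2 Arithmetic in logspace

The following operations are computable in logspace [CDL01, HAB02]:

- iterated addition and multiplication of binary integers;
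- integer division with remainder;
- Chinese remaindering for pairwise coprime moduli given in unary;
- iterated multiplication of integer polynomials in one variable, and division by a monic polynomial.

Polynomials are written densely. Kronecker substitution extends iterated multiplication to any fixed number of variables. Möbius inversion of $t^j-1=\prod_{i\mid j}\Phi_i(t)$ computes $\Phi_j$ in logspace from $j$ in unary.

We keep rational numbers as unreduced fractions, so no greatest common divisors are needed. A composition of a constant number of logspace functions is computable in logspace.

### A.3 Heights

We refer to [BG06] for background. Let $\nu$ range over the places of a number field $\mathbb{K}$, with $|\cdot|_\nu$ extending the usual or a $p$-adic absolute value on $\mathbb{Q}$. Put $w_\nu=[\mathbb{K}_\nu:\mathbb{Q}_\nu]/[\mathbb{K}:\mathbb{Q}]$. The height of a number, vector or matrix $X$ over $\mathbb{K}$ is

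$$h(X)=\sum_\nu w_\nu\log\max\big(1,\max_{i,j}|X_{ij}|_\nu\big).$$

It does not depend on $\mathbb{K}$. For $\alpha\neq0$, the product formula gives $h(\alpha)=\frac12\sum_\nu w_\nu\big|\log|\alpha|_\nu\big|$.

A rational matrix of bit length $s$ has height $O(s)$, and each entry of $X$ has height at most $h(X)$. For matrices and vectors of dimensions at most $d$, the triangle inequality at each place gives

$$h(XY)\leq h(X)+h(Y)+\log d,\qquad h(X-\lambda)\leq h(X)+h(\lambda)+\log2 .$$

It also gives $h(\lambda)\leq h(X)+\log d$ when $\lambda$ is an eigenvalue of $X$. Finally, $h(\alpha/\beta)\leq h(\alpha)+h(\beta)$.

**Theorem A.1** (Blanksby and Montgomery [BM71]). *An algebraic integer of degree $\delta\geq2$ that is not a root of unity has a conjugate of modulus greater than $1+1/(30\delta^2\log 6\delta)$.*

Since $\log6\delta\leq2\delta$, such a number has height at least $\delta^{-1}\log\big(1+1/(60\delta^3)\big)\geq1/(61\delta^4)$. An algebraic number of degree $\delta$ that is not an algebraic integer has height at least $(\log2)/\delta$. A rational integer other than $0,\pm1$ has height at least $\log2$. Hence every non-zero $\alpha$ of degree at most $d$ that is not a root of unity satisfies

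$$h(\alpha)\geq\frac1{61d^4}.\tag{5}$$
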